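# A short proof of the Salo–Tzou theorems for Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Tzou proved that the Cauchy data of a Dirac operator with Lipschitz coefficients on a $C^1$ domain in $\mathbb R^3$ determine its magnetic field and electric potentials. We give a short, self-contained proof. It uses no boundary determination, no pseudodifferential calculus and no second-order equation, and it works for complex coefficients on any bounded open set. We also give a direct proof of their Carleman estimate for general limiting weights.

## 1. Results

Let $D=-i\nabla$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and put

$$
P(\xi)=\begin{pmatrix}0&\sigma\cdot\xi\\ \sigma\cdot\xi&0\end{pmatrix},\qquad
Q=\begin{pmatrix}q_+I_2&0\\0&q_-I_2\end{pmatrix},\qquad
V=P(A)+Q,\qquad L=P(D)+V .
$$

For a bounded open set $\Omega\subset\mathbb R^3$, the Cauchy data set is

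$$
C_V=\{\,u+H^1_0(\Omega)^4:\ u\in L^2(\Omega)^4,\ Lu=0\text{ in }\Omega\,\}.
$$

This is the definition in [ST], where traces are classes modulo $H^1_0$. The further condition $\sigma\cdot Du_\pm\in L^2$ imposed there follows from the equation.

**Theorem A.** *Let $\Omega\subset\mathbb R^3$ be any bounded open set. For $j=1,2$, let $A_j\in L^\infty(\Omega;\mathbb C^3)$ and $q_{\pm,j}\in L^\infty(\Omega;\mathbb C)$. Suppose that $C_{V_1}=C_{V_2}$.*

*(a) The field $1_\Omega(A_1-A_2)$ is curl free in $\mathbb R^3$. In particular, $\nabla\times A_1=\nabla\times A_2$ in $\Omega$.*

*(b) If $A_1$, $q_{\pm,1}$ and $q_{\pm,2}$ are Lipschitz, then $q_{\pm,1}=q_{\pm,2}$ in $\Omega$.*

On a bounded $C^1$ domain, $W^{1,\infty}$ functions are Lipschitz. Theorem A therefore contains the main uniqueness theorem of Salo and Tzou [ST, Theorem 1.2]. Their boundary determination result [ST, Theorem 1.3] becomes a corollary. Their remaining theorem, the Carleman estimate [ST, Theorem 1.1], is reproved as Theorem B in Section 5. It is not needed for Theorem A.

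### Previous work

Nakamura and Tsuchida [NT] proved uniqueness for smooth coefficients, using a second-order reduction and pseudodifferential conjugation. The Lipschitz case is due to Salo and Tzou [ST], and theirs is the only proof of it that I know. Their later partial data theorem [ST2] assumes smooth coefficients and relies on [NT] and [ST]. Valero [V] treats related geometric problems under analyticity assumptions.

For the scalar magnetic Schrödinger operator, Krupchyk and Uhlmann [KU] handle bounded potentials on arbitrary bounded open sets. They start from the Carleman estimate for the Laplacian in [ST]. Li and Lü [LL] give an elementary proof of the $L^2$ Carleman estimate for the Laplacian with a gain of one derivative. The argument of [ST] uses a gain of two derivatives, in negative Sobolev spaces.

### What is new

We keep the strategy of [NT, ST], which is to insert complex geometrical optics solutions into an integral identity. The three technical parts of the proof in [ST] are replaced as follows.

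| Step | Proof in [ST] | Proof here |
|---|---|---|
| Solvability | A Carleman estimate for the Laplacian, using Weyl calculus, Gårding's inequality and computations from [KSU], followed by two pseudolocal shifts of the Sobolev index | The relation $[\partial_1,x_1]=1$ and one explicit Fourier multiplier (Lemma 1) |
| Special solutions | Three coupled small parameters and quantitative remainder estimates | A density argument with no rates (Lemma 2) |
| Boundary values | A second family of solutions, concentrating at boundary points and built on results of [BS] | Not needed: one integration by parts suffices (Section 4.3) |

The main saving is the last one. We never extend the two potentials so that they agree outside $\Omega$. We extend them independently and allow the weight in the integral identity to be discontinuous.

Several ideas are borrowed. Convexified weights come from [KSU]. The amplitudes, the use of $H^1$ control of the remainder, and the final matrix cancellation are as in [ST]. Extension of the magnetic potential by zero is as in [KU]. The removal of the phase in Section 4.2 goes back to Eskin and Ralston [ER]. No result of these papers is assumed below.

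### Notation

The dot product is complex bilinear, and $\|\cdot\|$ is the $L^2$ norm. A matrix solves an equation if its columns do. If $Q$ has the block form above, $\tilde Q$ is obtained by exchanging its diagonal blocks. For $a,b\in\mathbb C^3$,

$$
P(a)P(b)+P(b)P(a)=2\,a\cdot b,\qquad P(a)^*=P(\bar a),\qquad P(a)Q=\tilde QP(a). \tag{1}
$$

The formal adjoint $L^*=P(D+\bar A)+Q^*$ has the same form as $L$. We fix an open ball $B\supset\overline\Omega$ centred at the origin.

If $S$ is formally symmetric and $K$ is formally skew-symmetric, then for test functions $w$,

$$
\|(S+K)w\|^2=\|Sw\|^2+\|Kw\|^2+([S,K]w,w)\ \ge\ ([S,K]w,w). \tag{2}
$$

## 2. Solvability

**Lemma 1.** *Let $s\in\{0,1\}$ and $V\in W^{s,\infty}(\mathbb R^3)^{4\times4}$. For every $\zeta\in\mathbb C^3$ and $f\in H^s(B)^4$, the equation $(P(D+\zeta)+V)r=f$ has a solution in $B$ with*

$$\|r\|_{H^s(B)}\le C\|f\|_{H^s(B)},$$

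*where $C$ does not depend on $\zeta$ or $f$.*

*Proof.* Choose orthonormal coordinates in which $\bar\zeta=\eta+ite_1$, with $\eta$ and $t$ real, and put $\gamma_j=P(e_j)$. For $\lambda\ge1$ let

$$T=P(D+\bar\zeta+i\lambda x_1e_1).$$

Then $i\gamma_1T=S+K$, where

$$
S=\sum_{j=2}^3 i\gamma_1\gamma_j(D_j+\eta_j)-t-\lambda x_1,\qquad K=\partial_1+i\eta_1 .
$$

Here $S$ is symmetric, $K$ is skew-symmetric, and $[S,K]=\lambda$. Since $\gamma_1$ is unitary, (2) gives $\sqrt\lambda\,\|w\|\le\|Tw\|$ for all Schwartz functions $w$.

Put $\Lambda=(\lambda^2+|D|^2)^{s/2}$, and use the dual norms $\|w\|_\pm=\|\Lambda^{\pm1}w\|$ on $H^{\pm s}(\mathbb R^3)$. Only the term of $T$ containing $x_1$ fails to commute with $\Lambda^{-1}$, and

$$
[T,\Lambda^{-1}]=s\gamma_1\,\frac{\lambda D_1}{\lambda^2+|D|^2}\,\Lambda^{-1}.
$$

The fraction has norm at most $1$, so

$$
\sqrt\lambda\,\|w\|_-\le\|T\Lambda^{-1}w\|\le\|Tw\|_-+\|w\|_- .
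$$

We have $\|Vw\|_+\le c\|w\|_+$ with $c$ independent of $\lambda\ge1$. For $s=1$ this is the product rule, because $\|w\|_+^2=\lambda^2\|w\|^2+\|\nabla w\|^2$. By duality, $\|V^*w\|_-\le c\|w\|_-$. Fixing $\sqrt\lambda=c+2$, we obtain

$$
\|w\|_-\le\|(T+V^*)w\|_- .
$$

For $g\in H^s(\mathbb R^3)^4$, the functional $(T+V^*)w\mapsto(w,g)$ is therefore well defined, with norm at most $\|g\|_+$. By Hahn–Banach there is $r_0$ with $(T^*+V)r_0=g$ and $\|r_0\|_+\le\|g\|_+$. Finally,

$$T^*=e^{-\lambda x_1^2/2}P(D+\zeta)e^{\lambda x_1^2/2}.$$

Let $g$ be an $H^s$ extension of $e^{-\lambda x_1^2/2}f$ with comparable norm, and take $r=e^{\lambda x_1^2/2}r_0|_B$. ∎

## 3. Solutions with a prescribed amplitude

Fix $k\in\mathbb R^3$. Choose an orthonormal basis, of either orientation, with $e_1,e_2\perp k$, and put

$$
z=x_1+ix_2,\qquad \theta=\tfrac12(e_1+ie_2),\qquad N=P(\theta).
$$

Then $\theta\cdot\nabla=\bar\partial$ is the Cauchy–Riemann operator in $z$. By (1),

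$$
N^2=0,\qquad NN^*+N^*N=I,\qquad NN^*N=N. \tag{3}
$$

Let $s\in\{0,1\}$, and let $A,q_\pm\in W^{s,\infty}(\mathbb R^3)$ have compact support. Define

$$\phi=-\frac1{\pi z}*(\theta\cdot A),$$

with convolution in $z$ only. Then $\phi\in W^{s,\infty}(\mathbb R^3)$ and $\bar\partial\phi=-\theta\cdot A$. Moreover, $\phi$ vanishes for large $|x_3|$ and is uniformly $O(|z|^{-1})$ as $z\to\infty$.

The chain rule $\bar\partial(g\circ\phi)=g'(\phi)\bar\partial\phi$ holds for entire $g$, even when $s=0$. Indeed, the mollifications of $\phi$ and $\bar\partial\phi$ converge boundedly almost everywhere. When $s=1$ we also put $\beta=A+\nabla\phi$, so that $\theta\cdot\beta=0$.

**Lemma 2.** *For $\tau>0$ there are $4\times4$ matrices $u_\tau,v_\tau\in H^s(B)$ with*

$$
L(e^{i\tau\theta\cdot x}u_\tau)=0,\qquad L^*(e^{i\tau\bar\theta\cdot x}v_\tau)=0\qquad\text{in }B,
$$

*such that, as $\tau\to\infty$,*

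$$
u_\tau\to e^{i\phi+ik\cdot x}N,\qquad v_\tau^*\to e^{-i\phi}N\qquad\text{in }H^s(B). \tag{4}
$$

*If $s=1$, then also*

$$
\tau Nu_\tau\to e^{i\phi+ik\cdot x}N\big(P(\beta+k)-\tilde Q\big),\qquad
\tau v_\tau^*N\to e^{-i\phi}\big(P(\beta)-\tilde Q\big)N\qquad\text{in }L^2(B). \tag{5}
$$

*Proof.* The equation for $u_\tau$ is $(L+\tau N)u_\tau=0$. Let $Z_\tau$ be the closed subspace of its matrix solutions in $H^s(B)$. For a scalar function $c$, write $Yc=P(Dc+Ac)-c\tilde Q$. By (1),

$$
L(cN)=2\theta\cdot(D+A)c-NYc. \tag{6}
$$

The function $a=e^{i\phi+ik\cdot x}$ satisfies $\theta\cdot Da=-(\theta\cdot A)a\in H^s_{\rm loc}$. Given $\varepsilon>0$, a sufficiently fine mollification $c$ of $a$ therefore satisfies

$$
\|c-a\|_{H^s(B)}+\|\theta\cdot(D+A)c\|_{H^s(B)}<\varepsilon .
$$

Since $Yc\in H^s(B)$, we can choose a matrix $g\in C^\infty(\overline B)$ with $\|g-Yc\|_{H^s(B)}<\varepsilon$. By (3) and (6),

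$$
(L+\tau N)(cN+\tau^{-1}g)=2\theta\cdot(D+A)c+N(g-Yc)+\tau^{-1}Lg .
$$

For all large $\tau$, the right side is $O(\varepsilon)$ in $H^s(B)$. By Lemma 1 with $\zeta=\tau\theta$, a correction of size $O(\varepsilon)$ moves $cN+\tau^{-1}g$ into $Z_\tau$. The implied constants do not depend on $\varepsilon$ or $\tau$, so $\operatorname{dist}(aN,Z_\tau)\to0$.

Let $u_\tau$ be the orthogonal projection of $aN$ onto $Z_\tau$. This gives the first limit in (4). If $s=1$, the equation and (6) give

$$
\tau Nu_\tau=-Lu_\tau\to-L(aN)=NYa\quad\text{in }L^2(B),
$$

which is the first limit in (5).

To construct $v_\tau$, repeat the argument with $(L^*,\bar\theta,\bar\phi,0)$ in place of $(L,\theta,\phi,k)$. Taking adjoints gives the remaining limits. ∎

## 4. Proof of Theorem A

Write $L_j=P(D)+V_j$ and $\hat f(k)=\int e^{ik\cdot x}f\,dx$.

### 4.1. The integral identity

If $u,v\in L^2(\Omega)$ satisfy $L_1u=0$ and $L_2^*v=0$ in $\Omega$, then

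$$
\int_\Omega v^*(V_1-V_2)u\,dx=0. \tag{7}
$$

Indeed, equality of the Cauchy data gives $w\in H^1_0(\Omega)$ with $L_2(u+w)=0$, that is, $(V_1-V_2)u=L_2w$. The integral $\int_\Omega v^*L_2w$ vanishes for test functions $w$, and hence for all $w\in H^1_0(\Omega)$.

When we insert $u=e^{i\tau\theta\cdot x}u_\tau$ and $v=e^{i\tau\bar\theta\cdot x}v_\tau$ in such an integral, the two exponentials cancel.

### 4.2. The magnetic field

Extend all coefficients by zero, and put $W=1_\Omega(A_1-A_2)$. Apply Lemma 2 with $s=0$, taking $u_\tau$ for $L_1$ and $v_\tau$ for $L_2$. Let $\psi=\phi_1-\phi_2$ be the difference of the corresponding phases, so that $\bar\partial\psi=-\theta\cdot W$.

By (1) and (3), $N(V_1-V_2)N=2(\theta\cdot W)N$. Letting $\tau\to\infty$ in (7) and using (4), we get

$$
\int e^{ik\cdot x}e^{i\psi}\,\theta\cdot W\,dx=0. \tag{8}
$$

To remove $e^{i\psi}$, put $G=e^{i\psi}-1-i\psi$. This function is $O(|z|^{-2})$, vanishes for large $|x_3|$, and satisfies

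$$i\bar\partial G=(e^{i\psi}-1)\,\theta\cdot W .$$

Take $\kappa\in C_c^\infty(\mathbb C)$ equal to $1$ near $0$. Since $e^{ik\cdot x}$ does not depend on $z$, for small $\varepsilon$ we have

$$
\int e^{ik\cdot x}(e^{i\psi}-1)\,\theta\cdot W\,dx
=-i\varepsilon\int e^{ik\cdot x}\,G\,(\bar\partial\kappa)(\varepsilon z)\,dx=O(\varepsilon).
$$

The left side is therefore zero, and (8) becomes $(e_1+ie_2)\cdot\hat W(k)=0$. The same holds with $-e_2$ in place of $e_2$. Hence $k\times\hat W(k)=0$ for every $k$, which proves (a).

### 4.3. Removing the gauge

By (a) and the Poincaré lemma, $W=\nabla p$ for a Lipschitz function $p$ on $\mathbb R^3$. This function is constant outside a ball slightly smaller than $B$, and we take that constant to be zero.

Assume the hypotheses of (b). We now use different extensions. Extend $A_1$, $q_{\pm,1}$ and $q_{\pm,2}$ in any way to compactly supported Lipschitz functions on $\mathbb R^3$, and put

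$$
L_1=P(D+A_1)+Q_1,\qquad L_3=P(D+A_1)+Q_2 .
$$

Let $u,v\in H^1(B)$ satisfy $L_1u=0$ and $L_3^*v=0$ in $B$. In $\Omega$ we have $A_1=A_2+\nabla p$, and so $L_2^*(e^{i\bar p}v)=0$ there. Thus (7) gives

$$
\int_\Omega e^{-ip}\,v^*\big(P(\nabla p)+Q_1-Q_2\big)u\,dx=0 .
$$

The Lipschitz function $\chi=1-e^{-ip}$ has compact support in $B$. Integration by parts gives

$$
0=\int_Bv^*L_3(\chi u)\,dx=\int_Bv^*\big(e^{-ip}P(\nabla p)-\chi(Q_1-Q_2)\big)u\,dx .
$$

Since $\nabla p=0$ almost everywhere outside $\Omega$, subtracting these two identities yields

$$
\int_Bv^*Fu\,dx=0,\qquad F=(\chi+1_\Omega e^{-ip})(Q_1-Q_2). \tag{9}
$$

The matrix $F=\operatorname{diag}(f_+I_2,f_-I_2)$ is bounded, is supported in $B$, and equals $Q_1-Q_2$ in $\Omega$. It remains to show that $F=0$. This requires no regularity of $F$.

### 4.4. The electric potentials

Let $k\ne0$. Apply Lemma 2 with $s=1$, taking $u_\tau$ for $L_1$ and $v_\tau$ for $L_3$. These two operators have the same $\phi$ and $\beta$. By (1), $F$ commutes with $NN^*$ and $N^*N$. Hence (3) gives

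$$
\tau\,v_\tau^*Fu_\tau=(\tau v_\tau^*N)\,N^*Fu_\tau+v_\tau^*FN^*\,(\tau Nu_\tau),
$$

as well as $NN^*FN=FN$ and $NFN^*N=NF$. The left side has integral zero by (9). The right side converges in $L^1(B)$ by (4) and (5). Therefore

$$
\int e^{ik\cdot x}\Big[\big(P(\beta)-\tilde Q_2\big)FN+NF\big(P(\beta+k)-\tilde Q_1\big)\Big]dx=0 .
$$

The terms containing $\beta$ add up to $2(\theta\cdot\beta)\tilde F=0$. The terms containing $\tilde Q_1$ or $\tilde Q_2$ have zero diagonal blocks. The remaining term is $NFP(k)$, and its diagonal blocks give

$$
\hat f_\pm(k)\,(\sigma\cdot\theta)(\sigma\cdot k)=0 .
$$

Here $\sigma\cdot k$ is invertible and $\sigma\cdot\theta\neq0$. Thus $\hat f_\pm(k)=0$ for all $k\ne0$, and $F=0$. This proves Theorem A. ∎

**Corollary** ([ST, Theorem 1.3])**.** *If $\Omega$ is a bounded $C^1$ domain and $A,q_\pm\in W^{1,\infty}(\Omega)$, then $C_V$ determines $q_\pm$ and the tangential part of $A$ on $\partial\Omega$.*

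*Proof.* For $q_\pm$, use (b) and continuity. For $A$, let $\nu$ be the outer unit normal. By (a) and the divergence theorem, every $g\in C_c^\infty(\mathbb R^3)$ satisfies

$$
0=\int_\Omega\nabla g\times(A_1-A_2)\,dx=\int_{\partial\Omega}g\;\nu\times(A_1-A_2)\,dS .
$$

Hence $\nu\times(A_1-A_2)=0$ on $\partial\Omega$. ∎

## 5. The Carleman estimate for general limiting weights

Now let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Let $P(\xi)=\sum_j\xi_j\gamma_j$, where the $\gamma_j$ are any Hermitian $m\times m$ matrices with $\gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}$.

Let $\varphi$ be smooth and real near $\overline\Omega$, with $\nabla\varphi\ne0$. Write $H$ for its Hessian and $\omega=\nabla\varphi/|\nabla\varphi|$. Following [KSU], $\varphi$ is a *limiting Carleman weight* if the Poisson bracket of $|\xi|^2-|\nabla\varphi|^2$ and $2\nabla\varphi\cdot\xi$ vanishes at their common zeros. The bracket is $4(H\xi\cdot\xi+H\nabla\varphi\cdot\nabla\varphi)$, so the condition is

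$$
H\eta\cdot\eta=-|\eta|^2\,H\omega\cdot\omega\qquad\text{for all }\eta\perp\omega. \tag{10}
$$

**Theorem B.** *Let $\varphi$ be a limiting Carleman weight and let $V\in L^\infty(\Omega)^{m\times m}$. There is a constant $C$ such that, for all $\tau\in\mathbb R$ and $u\in C_c^\infty(\Omega)^m$,*

$$
\|u\|+(1+|\tau|)^{-1}\|\nabla u\|\le C\,\|e^{\tau\varphi}(P(D)+V)e^{-\tau\varphi}u\| .
$$

Setting $\tau=1/h$ and multiplying by $h$ gives [ST, Theorem 1.1] for all $0<h\le1$.

The proof again uses (2). The role of $\partial_1$ is played by Kosmann's spinorial Lie derivative [K] along $X=\nabla\varphi/|\nabla\varphi|^2$. The link between limiting weights and conformal Killing fields is from [DKSU]. We verify what we need directly.

*Proof.* The Jacobian matrix of $X$ is $J=|\nabla\varphi|^{-2}(I-2\omega\omega^T)H$. For $\xi=\eta+t\omega$ with $\eta\perp\omega$, (10) gives

$$
|\nabla\varphi|^2\,J\xi\cdot\xi=H(\eta+t\omega)\cdot(\eta-t\omega)=-|\xi|^2H\omega\cdot\omega .
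$$

Hence $J=\mu I+R$, with $\mu$ scalar and $R$ real and antisymmetric. The matrix $M=\frac14\sum_{j,l}R_{jl}\gamma_j\gamma_l$ is skew-Hermitian. Since $[\gamma_j\gamma_l,P(a)]=2a_l\gamma_j-2a_j\gamma_l$, it satisfies $[M,P(a)]=P(Ra)$. Define

$$
E=P(X)P(\nabla),\qquad S=\tfrac12(E+E^*),\qquad K=X\cdot\nabla+\tfrac12\operatorname{div}X-M .
$$

Then $S$ is symmetric and $K$ is skew-symmetric.

Write $\equiv$ for equality up to multiplication by a matrix function that is smooth near $\overline\Omega$. The anticommutation relations give $\frac12(E-E^*)\equiv X\cdot\nabla$, so $E\equiv S+K$. With coefficients placed to the left of derivatives,

$$
\begin{aligned}
{}[X\cdot\nabla,E]&=P(JX)P(\nabla)-P(X)P(J^T\nabla)\\
&=P(RX)P(\nabla)+P(X)P(R\nabla)\equiv[M,E].
\end{aligned}
$$

Thus $[E,K]\equiv0$. Taking adjoints gives $[E^*,K]\equiv0$, and so $[S,K]$ is a bounded matrix function on $\Omega$.

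Let $\Phi=\tau\varphi+\lambda\varphi^2/2$. Since $P(X)P(\nabla\varphi)=I$,

$$
iP(X)\,e^{\Phi}(P(D)+V)e^{-\Phi}=(S-\tau-\lambda\varphi)+K+Z,
$$

where $Z=E-S-K+iP(X)V$ is a bounded matrix function independent of $\tau$ and $\lambda$. Since $X\cdot\nabla\varphi=1$,

$$
[S-\tau-\lambda\varphi,\,K]=[S,K]+\lambda .
$$

By (2), there is $C_0$, independent of $\tau$ and $\lambda$, such that for $\lambda\ge C_0$ and $w\in C_c^\infty(\Omega)^m$,

$$
\big(\sqrt{\lambda-C_0}-C_0\big)\|w\|\le C_0\|e^{\Phi}(P(D)+V)e^{-\Phi}w\| .
$$

Fix $\lambda$ large and take $w=e^{\lambda\varphi^2/2}u$. This proves the bound for $\|u\|$. The gradient bound then follows from

$$
\|\nabla u\|=\|P(D)u\|\le\|e^{\tau\varphi}(P(D)+V)e^{-\tau\varphi}u\|+C(1+|\tau|)\|u\| .
$$

∎
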